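\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Holomorphic forms and nef $\bigwedge^2T_X$]{Holomorphic forms and varieties with nef second exterior power of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension at least three with nef $\bigwedge^2T_X$. Watanabe showed that the Albanese map of a finite \'etale cover of $X$ is a locally trivial fibration with Fano fibers. We give a simpler proof. By looking at the zeros of holomorphic forms, we show directly that $X$ is Fano whenever $T_X$ is not nef. The argument needs neither the Cao--H\"oring decomposition theorem nor the theory of families of rational curves.
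\end{abstract}

\maketitle

\section{Introduction}

Positivity of the tangent bundle severely restricts the shape of a projective manifold. Mori \cite{Mori} showed that ampleness of $T_X$ characterizes projective space. The study of the nef case was begun by Campana and Peternell \cite{CP91}, and it led to the following structure theorem of Demailly, Peternell and Schneider:

\begin{theorem}[{\cite[Main Theorem]{DPS}}]\label{thm:DPS}
A smooth projective variety with nef tangent bundle has a finite \'etale cover whose Albanese map is a locally trivial fibration, the fiber being a smooth Fano variety with nef tangent bundle.
\end{theorem}

This is the form quoted in \cite[Theorem~1.1]{Wat21} and \cite[Theorem~1.1]{Wat23}. The paper \cite{DPS} produces a smooth Fano fibration; for its local triviality see \cite[Theorem~1.3]{CH17}.

Campana and Peternell \cite{CP92} also classified the threefolds for which only $\bigwedge^2T_X$ is assumed nef. Watanabe then extended Theorem~\ref{thm:DPS} to this condition in all dimensions. His theorem is the subject of this paper:

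\begin{theorem}[{\cite[Theorem~1.5]{Wat21}}]\label{MT}
Suppose that $X$ is a smooth projective variety of dimension $n\geq3$ and that $\bigwedge^2T_X$ is nef. Then $X$ has a finite \'etale cover $\tilde X$ whose Albanese map $\tilde X\to\Alb(\tilde X)$ is a locally trivial fibration with fiber a smooth Fano variety $F$. Furthermore:
\begin{enumerate}
\item if $\dim\Alb(\tilde X)>0$, then $T_F$ is nef;
\item if $\dim\Alb(\tilde X)=0$, then $X\cong\tilde X\cong F$; in particular $\bigwedge^2T_F$ is nef.
\end{enumerate}
\end{theorem}

Two proofs are known to us. The original one treats rationally connected varieties by a detailed study of extremal contractions and families of rational curves. The second \cite{Wat23}, which applies to $\bigwedge^rT_X$ for all $r<n$, replaces that study by a Chern class argument of Gachet \cite{Gac}. Both begin with the decomposition theorem of Cao and H\"oring \cite{CH19} for arbitrary manifolds with nef $-K_X$. That theorem rests on positivity of direct images, on Cao's theorem about the Albanese map \cite{Cao}, and on the Beauville--Bogomolov decomposition. Both proofs also need a separate argument to show that the factor with trivial canonical bundle is covered by an Abelian variety.

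We avoid the decomposition theorem and the analysis of its factors by reversing the order of the argument. The next statement was obtained in \cite{Wat21} as a corollary of Theorem~\ref{MT}. We prove it first, and Theorem~\ref{MT} then follows at once from Theorem~\ref{thm:DPS}.

\begin{theorem}[{\cite[Corollary~1.6]{Wat21}}]\label{thm:dichotomy}
Suppose that $X$ is a smooth projective variety of dimension $n\geq3$ and that $\bigwedge^2T_X$ is nef. If $T_X$ is not nef, then $X$ is Fano.
\end{theorem}

The key observation is that a single curve on which $T_X$ is not nef controls all holomorphic forms on $X$: there are no nonzero forms of degree at least three, and every $1$-form has a zero (Lemma~\ref{lem:forms}). If $X$ is not Fano, then $\chi(\cO_X)=0$, so a nonzero $1$-form exists. We show that it comes from an elliptic curve. Blowing up its zeros then shows that $-K_X$ is big, hence ample.

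Apart from Hodge theory and Riemann--Roch, the proof of Theorem~\ref{thm:dichotomy} uses only the standard facts recalled in Section~2; it does not use Theorem~\ref{thm:DPS}. The implication from $\chi(\cO_X)\neq0$ to the ampleness of $-K_X$ is due to Gachet, and we reprove it with an additional nef twist. The idea of extracting a form of odd degree from $\chi(\cO_X)=0$ goes back to \cite[Proposition~3.10]{DPS}. What is new here is Lemma~\ref{lem:forms}~(2), (3) and the argument of Section~4. We do not treat higher exterior powers, nor the results of \cite{Wat21} on extremal contractions.

\section{Preliminaries}

\subsection{Notation and Conventions}
All varieties are complex and irreducible, and a point counts as a Fano variety. Local triviality is meant in the analytic topology. We write $q(X)=h^1(X,\cO_X)$. Every $P\in\Pic^0(X)$ carries a flat unitary metric, so conjugation of harmonic forms gives the Hodge symmetry
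\begin{equation}\label{eq:hodge}
h^p(X,P)=h^0(X,\Omega_X^p\otimes P^{-1}).
\end{equation}

\subsection{Nef vector bundles}
Nefness of a vector bundle can be tested on maps from smooth projective curves. It passes to pull-backs, quotient bundles and determinants \cite[Chapter~6]{L2}.

For a vector bundle $V$ of rank $n$ on a smooth projective curve, the \emph{slopes} $\mu_1\leq\dots\leq\mu_n$ of $V$ are those of its Harder--Narasimhan quotients, each repeated according to its rank.

\begin{lemma}\label{lem:slopes}
In this notation:
\begin{enumerate}
\item $V$ is nef if and only if $\mu_1\geq0$;
\item the smallest slope of $\bigwedge^pV$ is $\mu_1+\dots+\mu_p$;
\item if $\mu_1>0$, every map from $V$ to a line bundle of degree $0$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Hartshorne's criterion \cite[Theorem~6.4.15]{L2}, and (3) follows from the definition of semistability. For (2), let $V_j$ be the Harder--Narasimhan quotients. Then $\bigwedge^pV$ is filtered by the bundles $\bigotimes_j\bigwedge^{p_j}V_j$ with $\sum p_j=p$. These are semistable, since we are in characteristic zero \cite[Section~6.4]{L2}. The least of their slopes is $\mu_1+\dots+\mu_p$, and it is attained by a quotient of $\bigwedge^pV$.
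\end{proof}

\begin{proposition}[{\cite[Corollary~2.6]{DPS}}]\label{prop:chern}
Let $E$ be a nef vector bundle and $N$ a nef divisor on a smooth projective $n$-fold. Every monomial $c_I(E)$ of weighted degree $k$ in the Chern classes of $E$ satisfies
$$0\leq c_I(E)\cdot N^{n-k}\leq c_1(E)^k\cdot N^{n-k}.$$
\end{proposition}

In \cite{DPS} the class $N$ is K\"ahler; the nef case follows by continuity.

\subsection{Extremal rays}
We need the following part of the cone theorem.

\begin{theorem}[{\cite[Theorem~3.7]{KM}}]\label{thm:cone}
If $(X,\Delta)$ is a projective klt pair with $\Delta$ effective, then every $(K_X+\Delta)$-negative extremal ray of $\overline{NE}(X)$ is spanned by a rational curve.
\end{theorem}

\section{Properties of varieties with nef $\bigwedge^2T_X$}

In this section $X$ is a smooth projective variety of dimension $n\geq3$ with nef $\bigwedge^2T_X$. We put $L=-K_X$.

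\subsection{Basic properties}
Let $f:C\to X$ be a morphism from a smooth projective curve. By Lemma~\ref{lem:slopes}, the slopes of $f^*T_X$ satisfy $\mu_1+\mu_2\geq0$. Since also $\mu_2\geq\mu_1$, we get
\begin{equation}\label{eq:slopes}
\mu_n\geq\dots\geq\mu_2\geq|\mu_1|.
\end{equation}

\begin{lemma}[{cf.\ \cite[Theorem~3.3]{LN}, \cite[Lemma~1.3]{CP92}}]\label{lem:basic}
The bundle $\bigwedge^pT_X$ is nef for $2\leq p\leq n$; in particular $L$ is nef. Moreover $L$ has positive degree on every rational curve.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:slopes} and Lemma~\ref{lem:slopes}. If $f:\P^1\to X$ is nonconstant, the nonzero map $T_{\P^1}\to f^*T_X$ shows that $\mu_n\geq2$. As $n\geq3$, \eqref{eq:slopes} gives $\deg f^*L\geq(\mu_1+\mu_2)+\mu_n\geq2$.
\end{proof}

For $N=0$, the next lemma is essentially Gachet's \cite[Section~3]{Gac}.

\begin{lemma}\label{lem:ample}
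Let $N$ be a nef divisor on $X$. If $(L+N)^n>0$ or $\chi(\cO_X(N))\neq0$, then $L+N$ is ample.
\end{lemma}

\begin{proof}
Suppose that $(L+N)^n=0$. Since $L$ and $N$ are nef, $L^k\cdot N^{n-k}=0$ for all $k$. The bundle $E=\bigwedge^{n-1}T_X$ is nef, and $c_1(E)=(n-1)L$. As $\Omega_X\cong E\otimes\cO_X(K_X)$, the Chern classes of $X$ are rational polynomials in those of $E$. By Riemann--Roch, $\chi(\cO_X(N))$ is therefore a linear combination of numbers $c_I(E)\cdot N^{n-k}$, and these vanish by Proposition~\ref{prop:chern}.

Under either hypothesis, then, $L+N$ is nef and big. Write $L+N\equiv A+\Delta$ with $A$ an ample and $\Delta$ an effective $\mathbb Q$-divisor. If $L+N$ is not ample, Kleiman's criterion shows that it vanishes on a nonzero face of $\overline{NE}(X)$, hence on an extremal ray $R$. Since $L$ and $N$ are nef, $L\cdot R=0$. Thus $(K_X+\varepsilon\Delta)\cdot R=-\varepsilon A\cdot R<0$, and $(X,\varepsilon\Delta)$ is klt for small rational $\varepsilon>0$. By Theorem~\ref{thm:cone}, $R$ is spanned by a rational curve. This contradicts Lemma~\ref{lem:basic}.
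\end{proof}

\subsection{Zeros of holomorphic forms}
Part (1) below is the usual property of sections of the dual of a nef bundle (cf.\ \cite[Proposition~1.16]{DPS}).

\begin{lemma}\label{lem:forms}
Let $P\in\Pic^0(X)$ and $\sigma\in H^0(X,\Omega_X^p\otimes P)$.
\begin{enumerate}
\item If $p\geq2$ and $\sigma$ has a zero, then $\sigma=0$.
\item If $T_X$ is not nef and $p\geq3$, then $\sigma=0$.
\item If $T_X$ is not nef and $p=1$, then $\sigma$ has a zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $p\leq n$. Regard $\sigma$ as a map $\bigwedge^pT_X\to P$. For a morphism $f:C\to X$, let $\sigma_C:\bigwedge^pf^*T_X\to f^*P$ be its pull-back.

(1) Suppose that $\sigma$ vanishes at $x$ but not at $y$. Let $f:C\to X$ normalize an irreducible curve through $x$ and $y$. The image of $\sigma_C$ is a nonzero proper subsheaf of $f^*P$, hence a line bundle of negative degree. It cannot be a quotient of the nef bundle $\bigwedge^pf^*T_X$.

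For (2) and (3), choose $f:C\to X$ with $f^*T_X$ not nef. By \eqref{eq:slopes} we have $\mu_1<0<\mu_2$.

(2) Here $\mu_1+\dots+\mu_p\geq\mu_3>0$, so $\sigma_C=0$ by Lemma~\ref{lem:slopes}. Now apply (1).

(3) The Harder--Narasimhan filtration gives an exact sequence
$$0\to V\to f^*T_X\to Q\to0,$$
where all slopes of $V$ are positive and $Q$ is a line bundle of degree $\mu_1<0$. The map $\sigma_C$ kills $V$, so it factors through a map $Q\to f^*P$. The degrees differ, so this map vanishes somewhere.
\end{proof}

\section{Proof of Theorems~\ref{MT} and \ref{thm:dichotomy}}

We shall derive a contradiction from the following:

\begin{assumption}\label{ass}
$X$ is a smooth projective variety of dimension $n\geq3$ with nef $\bigwedge^2T_X$, the bundle $T_X$ is not nef, and $L=-K_X$ is not ample.
\end{assumption}

Every connected finite \'etale cover of such an $X$ also satisfies the assumption.

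\subsection{A fibration over an elliptic curve}
Under Assumption~\ref{ass}, Lemma~\ref{lem:ample} gives $\chi(\cO_X)=0$. Hence $\chi(P)=0$ for every $P\in\Pic^0(X)$. By \eqref{eq:hodge} and Lemma~\ref{lem:forms}~(2), we obtain
\begin{equation}\label{eq:chi}
h^p(X,P)=0\quad(p\geq3),\qquad h^0(X,P)-h^1(X,P)+h^2(X,P)=0.
\end{equation}
In particular $q(X)=1+h^0(X,\Omega_X^2)$. By Lemma~\ref{lem:forms}~(1), a $2$-form is determined by its value at one point. Therefore
\begin{equation}\label{eq:q}
1\leq q(X)\leq1+\binom n2.
\end{equation}

\begin{proposition}\label{prop:elliptic}
Under Assumption~\ref{ass}, there is a morphism $a:X\to B$ onto an elliptic curve such that $a_*\cO_X=\cO_B$ and $R^ia_*\cO_X=0$ for all $i>0$.
\end{proposition}

\begin{proof}
Every $1$-form on $X$ has a zero by Lemma~\ref{lem:forms}~(3). So Lemma~\ref{lem:forms}~(1) gives
\begin{equation}\label{eq:wedge}
\omega\wedge\eta=0\quad\text{for all }\omega\in H^0(X,\Omega_X),\ \eta\in H^0(X,\Omega_X\otimes P),\ P\in\Pic^0(X).
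\end{equation}
Since $q(X)\geq1$, the case $P=\cO_X$ shows that the Albanese image of $X$ is a curve. Stein factorization yields $a:X\to B$ with $a_*\cO_X=\cO_B$, where $B$ is a smooth curve of genus $g\geq1$. If $g\geq2$, then $B$ has connected \'etale covers $B'$ of arbitrarily large genus. The connected \'etale covers $X\times_BB'$ of $X$ then violate \eqref{eq:q}. Thus $B$ is elliptic.

Let $P\in\Pic^0(B)$. We claim that
\begin{equation}\label{eq:descent}
H^0(X,\Omega_X\otimes a^*P)=a^*H^0(B,\Omega_B\otimes P).
\end{equation}
Let $\eta$ belong to the left side. Apply \eqref{eq:wedge} with $\omega$ the pull-back of a nonzero $1$-form on $B$. It shows that, over the open set of regular values of $a$, the form $\eta$ is a section of $a^*(\Omega_B\otimes P)$. Since $a_*\cO_X=\cO_B$, we get $\eta=a^*\beta$ for a rational section $\beta$ of $\Omega_B\otimes P$. Near a general point of any fiber component, $a$ is given in analytic coordinates by $t=x^m$. For $k\geq1$, the form $a^*(t^{-k}dt)=mx^{m(1-k)-1}dx$ has a pole. So $\beta$ has no pole, which proves \eqref{eq:descent}.

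By \eqref{eq:hodge} and \eqref{eq:descent} for $P^{-1}$, we have $h^1(X,a^*P)=h^1(B,P)$. Also $h^0(X,a^*P)=h^0(B,P)$. As $\chi(B,P)=0$, \eqref{eq:chi} gives $h^p(X,a^*P)=0$ for all $p\geq2$. Hence $h^p(X,a^*P)=h^p(B,P)$ for all $p$. The Leray spectral sequence of $a$ degenerates because $B$ is a curve. Therefore, for $i>0$, the sheaf $V=R^ia_*\cO_X$ satisfies
$$H^0(B,V\otimes P)=H^1(B,V\otimes P)=0\quad\text{for all }P\in\Pic^0(B).$$

This forces $V=0$. That is a special case of Mukai's duality \cite{Muk}, but here is a direct argument. As $H^0(B,V)=0$, the sheaf $V$ has no torsion, so it is a vector bundle. Its degree is $\chi(V)=0$. Suppose that its rank $r$ is positive, and fix $o\in B$. By Riemann--Roch, $V(o)$ has $r$ linearly independent sections. Their determinant is a section of a line bundle of degree $r>0$, so it vanishes at some $b\in B$. A nontrivial linear combination of the $r$ sections then vanishes at $b$. Thus $H^0(B,V(o-b))\neq0$, a contradiction.
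\end{proof}

\subsection{Blowing up the zeros of a $1$-form}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that the theorem fails, so that Assumption~\ref{ass} holds. Let $a:X\to B$ be as in Proposition~\ref{prop:elliptic}, and let $G=a^*(o)$ be a smooth fiber. Then $G$ is nef, and $\chi(\cO_X(G))=\chi(\cO_B(o))=1$. By Lemma~\ref{lem:ample}, $L+G$ is ample.

Let $\omega$ be the pull-back of a nonzero $1$-form on $B$. The image of $\omega:T_X\to\cO_X$ is the ideal of a subscheme $Z$. This subscheme is disjoint from $G$, and it is nonempty by Lemma~\ref{lem:forms}~(3). Let $\pi:Y\to X$ be the blow-up along $Z$, and let $D=\pi^{-1}(Z)$. Then $Y$ is a projective variety, possibly singular, $D$ is a nonzero effective Cartier divisor, and $-D$ is $\pi$-ample. The form $\omega$ gives an exact sequence of vector bundles
$$0\to W\to\pi^*T_X\to\cO_Y(-D)\to0.$$
Because the last term has rank one, $W(-D)$ is a quotient of $\pi^*\bigwedge^2T_X$. So $W(-D)$ is nef, and hence so is
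$$c_1(W(-D))=(\pi^*L+D)-(n-1)D=\pi^*L-(n-2)D.$$
Since $\pi^*L$ is nef and $n\geq3$, the class $M=\pi^*L-\varepsilon D$ is nef for $0<\varepsilon\leq1$.

Take $\varepsilon$ rational and so small that $M+\pi^*G=\pi^*(L+G)-\varepsilon D$ is ample. As $\pi^*G$ is disjoint from $D$, the restriction $M|_D$ is ample. Consequently
$$L^n=M^n+\varepsilon\sum_{i=0}^{n-1}D\cdot(\pi^*L)^i\cdot M^{n-1-i}\ \geq\ \varepsilon\,D\cdot M^{n-1}>0.$$
By Lemma~\ref{lem:ample}, $L$ is ample, contrary to Assumption~\ref{ass}.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem~\ref{MT}]
If $X$ is Fano, then $q(X)=0$ by Kodaira vanishing. We take $\tilde X=F=X$ and are in case (2).

If $X$ is not Fano, then $T_X$ is nef by Theorem~\ref{thm:dichotomy}. Theorem~\ref{thm:DPS} provides a finite \'etale cover $\tilde X$ whose Albanese map is locally trivial, with Fano fiber $F$ and nef $T_F$. If $\Alb(\tilde X)$ were a point, then $\tilde X=F$ would be Fano, and so would $X$. Hence we are in case (1).
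\end{proof}

\begin{remark}
Cao's theorem \cite{Cao} says that the Albanese map of a smooth projective variety with nef $-K_X$ is a locally trivial fibration. It underlies both earlier proofs through \cite{CH19}. If one grants it, nonzero $1$-forms on $X$ have no zeros, and the inequality $q(X)\geq1$ in \eqref{eq:q} already contradicts Lemma~\ref{lem:forms}~(3). Proposition~\ref{prop:elliptic} and the blow-up serve only to dispense with that theorem.
\end{remark}

\end{document}
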